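\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\lap}{\nabla^2}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\ev}{ev}

\title[Total positivity for DS and NV solitons]
{Total positivity and the regularity of Davey--Stewartson and Novikov--Veselov solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
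Points of the real Grassmannian give soliton solutions of the defocusing
Davey--Stewartson II equation, and maximal isotropic subspaces give soliton
solutions of the Novikov--Veselov equation at negative energy. First we solve the
regularity problem for the Davey--Stewartson solitons: a line-soliton solution is
regular at a single time if and only if it comes from the \emph{totally
non-negative part} of the Grassmannian, and complex or repeated spectral
parameters produce no further regular solutions. Next we show that the
Schr\"odinger operator of a Novikov--Veselov line-soliton solution is regular and
non-negative if and only if the isotropic subspace contains a totally non-negative
hyperplane. In particular such a solution never blows up. Finally we show that
these subspaces form two closed balls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

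The Davey--Stewartson (DS) equation was derived in 1974 to describe packets of
surface water waves \cite{DS}. The Novikov--Veselov (NV) equation appeared ten
years later, in the spectral theory of two-dimensional Schr\"odinger operators at
one energy \cite{VN}. They extend the nonlinear Schr\"odinger equation and the KdV
equation to two space dimensions. We consider the defocusing DS II equation and
the NV equation at negative energy. Both are integrable, with elliptic Lax
operators.

Both equations have solutions built from \emph{line-solitons}, which interact to
form webs in the plane. Such a solution is determined by a list of angles and a
point $A$ of a real Grassmannian; for the NV equation $A$ must be isotropic. The
solution is written in terms of a $\tau$-function, which is a sum of exponentials,
and it is singular wherever this sum vanishes. So a basic problem is to decide
which $A$ give regular solutions.

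For the KP equation this problem was solved by Kodama and Williams \cite{KW}: a
soliton solution is regular for all times exactly when $A$ is totally
non-negative. The finite-gap counterpart is due to Dubrovin and Natanzon
\cite{DN}. For the DS equation, Biondini, Kireyev and Maruno \cite{BKM} studied
the webs coming from totally non-negative $A$, which are automatically regular.
Navarro Betancourt, Hahn, Posch and Reda \cite{NHPR} recently described the
asymptotic contour plots of DS solitons, and solved the inverse problem for
totally positive $A$. To our knowledge, the necessity of total non-negativity has
remained open.

Less is known for the NV equation. Chang \cite{Ch1,Ch2} constructed regular
solutions from Pfaffians with non-negative coefficients. For the closely related
BKP equation, such sign conditions are not necessary for regularity \cite{Prym}.
The class which is distinguished in the spectral theory consists of the solutions
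whose energy lies at or \emph{below the ground state} \cite{VN,GN}, that is, whose
Schr\"odinger operator is non-negative. We know of no earlier description of the
solitons in this class.

This paper settles both questions. For the DS equation we prove that regularity
at one time forces $A$ to be totally non-negative. We also allow complex and
repeated spectral parameters, which are the usual source of breathers and rational
solutions, and prove that they give nothing else which is regular. For the NV
equation we prove that a line-soliton solution has a regular non-negative
Schr\"odinger operator at one time if and only if $A$ contains a totally
non-negative hyperplane. This condition does not depend on time, and it is
strictly stronger than regularity.

The proofs rest on a uniform estimate. The logarithm of a DS $\tau$-function is
superharmonic up to a quadratic term. It follows that a $\tau$-function with no
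zeros dominates each of its terms, with a constant independent of $A$. We can
therefore rescale the columns of $A$ freely without creating a zero, and make any
exponential dominant. To pass to the NV equation we identify the minimal positive
solutions of the Schr\"odinger equation, adapting the argument of Choquet and Deny
\cite{CD} (see \cite{Ag} for periodic operators). Each of them produces a regular
DS soliton.

In Section \ref{sec:Gr} we collect facts about the Grassmannian. In Section
\ref{sec:DS} we construct the DS solitons, and in Section \ref{sec:reg} we
classify the regular ones (Theorem \ref{th:DS}). In Section \ref{sec:NV} we
construct the NV solitons, and in Section \ref{sec:ground} we classify those with
a non-negative operator (Theorem \ref{th:NV}). Section \ref{sec:ball} determines
the topology of their parameter space (Theorem \ref{th:ball}).

\section{Background on total positivity and isotropic subspaces}\label{sec:Gr}

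\subsection{The totally non-negative Grassmannian}

We write $Gr_{k,N}$ for the Grassmannian of $k$-planes in $\R^N$. We represent a
plane by a matrix $A$ whose rows span it, and write $\Delta_I(A)$ for the maximal
minor in columns $I$. The plane is \emph{totally non-negative} if its nonzero
maximal minors have one sign, and \emph{totally positive} if in addition none
vanishes. Let $e_1,\dots,e_N$ be the standard basis, and set
\[
S_k(v_1,\dots,v_N)=((-1)^{k-1}v_N,v_1,\dots,v_{N-1}),\qquad \alt(v)_j=(-1)^jv_j.
\]

\begin{lemma}[see \cite{Po,Ka}]\label{lem:sym}
If $W\in Gr_{k,N}$ is totally non-negative, then so are $S_k(W)$ and
$\alt(W^\perp)$.
\end{lemma}

We also need an elementary fact of Gantmacher--Krein type, cf.\ \cite{Ka}.

\begin{lemma}\label{lem:signs}
Suppose that no coordinate vanishes identically on $W\in Gr_{r,m}$. Then $W$
contains a vector with no zero entries and at most $m-r$ sign changes.
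\end{lemma}

\begin{proof}
Take an echelon basis $u_1,\dots,u_r$, with pivots $1=j_1<\dots<j_r$. Let
$u=\sum c_iu_i$, where $0<|c_1|\ll\dots\ll|c_r|$. No entry of $u$ vanishes. For
$i\ge2$, entry $j_i-1$ depends only on $c_1,\dots,c_{i-1}$, while the sign of entry
$j_i$ is determined by $c_i$. So we can make these $r-1$ pairs of adjacent entries
agree in sign.
\end{proof}

\subsection{Isotropic subspaces}

Fix nonzero real numbers $c_1,\dots,c_n$ which alternate in sign. Let
$OG_n\subset Gr_{n,2n}$ be the set of $n$-planes on which the quadratic form
\begin{equation}\label{eq:B}
B(v)=\sum_{j=1}^n c_j\,v_jv_{j+n}
\end{equation}
vanishes. It has two connected components, each of dimension $\binom n2$. Every
isotropic $(n-1)$-plane lies in exactly one member of each component.

\begin{definition}\label{def:P}
Let $\PP_n$ be the set of $A\in OG_n$ which contain a totally non-negative
$(n-1)$-plane.
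\end{definition}

Rescaling the coordinates by positive numbers preserves total non-negativity, and
brings $B$ to the form $\pm\sum(-1)^jv_jv_{j+n}$. Put $S=S_{n-1}=S_{n+1}$. In these
coordinates $2B(v)=\pm v\cdot\eta v$, where
\begin{equation}\label{eq:eta}
\eta=S^n\circ\alt,\qquad (\eta v)_j=(-1)^jv_{j+n},\quad(\eta v)_{j+n}=(-1)^jv_j
\quad(1\le j\le n).
\end{equation}

\begin{lemma}\label{lem:dual}
An element of $OG_n$ lies in $\PP_n$ if and only if it is contained in a totally
non-negative $(n+1)$-plane.
\end{lemma}

\begin{proof}
The $B$-orthogonal complement of $W$ is $\eta(W^\perp)$. This operation reverses
inclusions and fixes each element of $OG_n$. By \eqref{eq:eta} and Lemma
\ref{lem:sym}, it exchanges totally non-negative planes of dimensions $n-1$ and
$n+1$.
\end{proof}

\begin{remark}
The minors of $A+\R v$ are linear in $v$. So $A\in\PP_n$ exactly when a system of
linear inequalities has a nonzero solution in $\R^{2n}/A$. Positivity for isotropic
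$(n-1)$-planes also occurs in work of Henriques and Speyer on the cube recurrence
\cite{HS}, and of George on electrical networks \cite{Ge}.
\end{remark}

\section{Soliton solutions to the DS equation}\label{sec:DS}

\subsection{From spectral data to determinants}

We use a spectral variable $\varphi$, and write
\[
\lambda^r=e^{ir\varphi},\qquad \xi=x\cos\varphi+y\sin\varphi,\qquad
D=\partial_x+i\partial_y,\qquad\bar D=\partial_x-i\partial_y.
\]
Then $D\xi=\lambda$, $\bar D\xi=\lambda^{-1}$, and $D\bar D=\lap$ is the Laplacian.
Let $\T_k$ be the $k$-dimensional space of real trigonometric polynomials with
frequencies $-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2$.

Fix a finite multiset $Z$ in the strip $0\le\operatorname{Re}\varphi<2\pi$, invariant
under complex conjugation. Let $J_Z$ be the algebra of real entire functions of
$\varphi$, modulo those which vanish on $Z$ with the given multiplicities. Let $A$
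be a $k$-dimensional subspace of the dual space $J_Z^*$, with basis
$a_1,\dots,a_k$. We extend functionals $\C$-linearly. For a unit $g\in J_Z$, let
$Ag$ be the subspace with basis $a_i(g\,\cdot\,)$.

Choose a basis $p_1,\dots,p_k$ of $\T_k$. For $\nu\in\frac12\Z$ define
\[
\tau_A^{[\nu]}(x,y)=\det\big(a_i(e^\xi\lambda^\nu p_j)\big)_{i,j=1}^k,\qquad
\tau_A=\tau_A^{[0]}.
\]
Then $\tau_A$ is real, and $\tau_A^{[-\nu]}$ is the complex conjugate of
$\tau_A^{[\nu]}$. Up to a nonzero constant independent of $\nu$ and $A$,
\begin{equation}\label{eq:cas}
\tau_A^{[\nu]}=\det\big(F_{\nu-\frac{k-1}2},\dots,F_{\nu+\frac{k-1}2}\big),
\qquad F_r=\big(a_i(e^\xi\lambda^r)\big)_{i=1}^k.
\end{equation}
Note that $DF_r=F_{r+1}$ and $\bar DF_r=F_{r-1}$. Also, translating $(x,y)$ by
$(x_0,y_0)$ amounts to replacing $A$ by $Ae^{\xi(x_0,y_0)}$.

Now replace $A$ by $Ae^{t\sin2\varphi}$, and set
\[
Q_A=\tau_A^{[1]}/\tau_A,\qquad R_A=(\partial_x^2-\partial_y^2)\ln|\tau_A|.
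\]
These are the standard Wronskian solutions (cf.\ \cite{BKM}) of the defocusing
DS II equation
\[
iQ_t=Q_{xx}-Q_{yy}+2RQ,\qquad \lap R+(\partial_x^2-\partial_y^2)|Q|^2=0.
\]
We call the solution \emph{regular at time $t$} if $Q_A(\cdot,\cdot,t)$ extends to a
smooth function on $\R^2$.

We speak of a \emph{line-soliton solution} when $Z$ consists of simple real points
$\varphi_1<\dots<\varphi_N$. In this case we identify $e_j$ with the evaluation
$\ev_{\varphi_j}$, so that $A\in Gr_{k,N}$. By the Cauchy--Binet formula, up to a
constant,
\begin{equation}\label{eq:CB}
\tau_A=\sum_I\Delta_I(A)\prod_{\substack{i,j\in I\\ i<j}}
\sin\frac{\varphi_j-\varphi_i}2\ \prod_{j\in I}e^{\xi(\varphi_j)}.
\end{equation}
All the sines here are positive.

Different data can give the same solution. Suppose that $\ev_\zeta\in A\otimes\C$.
Let $\Omega=\{\zeta,\bar\zeta\}$, a set with one or two elements, and put
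\[
s=\prod_{\omega\in\Omega}\sin\frac{\varphi-\omega}2,\qquad
A'=\{a(s\,\cdot\,):a\in A\}.
\]
Then $\dim A'=k-|\Omega|$. Extending a basis of $s\T_{k-|\Omega|}$ to a basis of
$\T_k$ makes the determinant block triangular, and gives
\begin{equation}\label{eq:divide}
\tau_A^{[\nu]}=c\prod_{\omega\in\Omega}e^{\xi(\omega)+i\nu\omega}\cdot\tau_{A'}^{[\nu]},
\qquad c\neq0.
\end{equation}
So $Q_A$ and $Q_{A'}$ differ by a constant phase. Hence every nonconstant solution
comes, up to a phase, from data of the following kind.

\begin{definition}
The pair $(Z,A)$ is \emph{reduced} if $A\ne0$, the space $A\otimes\C$ contains no
evaluation $\ev_\zeta$, and $A$ is not contained in $J_{Z'}^*$ for any smaller $Z'$.
\end{definition}

\subsection{Lemmas on $\tau$-functions}

The first lemma is the well-known bilinear equation of the two-dimensional Toda
lattice.

\begin{lemma}\label{lem:toda}
Wherever $\tau_A\neq0$, we have $\lap\ln|\tau_A|=1-|Q_A|^2$.
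\end{lemma}

\begin{proof}
We must show that
$\tau\lap\tau-D\tau\,\bar D\tau=\tau^2-\tau^{[1]}\tau^{[-1]}$. This is immediate for
$k=1$. For $k\ge2$, renumber the columns in \eqref{eq:cas} so that
$\tau=\det(F_1,\dots,F_k)$, and put $[a,b]=\det(F_a,F_2,\dots,F_{k-1},F_b)$. Then
\[
\tau=[1,k],\quad D\tau=[1,k+1],\quad \bar D\tau=[0,k],\quad\lap\tau=\tau+[0,k+1],
\]
and $\tau^{[1]}\tau^{[-1]}=[0,1][k,k+1]$. So the claim is the Pl\"ucker relation
\[
[0,k][1,k+1]=[0,1][k,k+1]+[0,k+1][1,k].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zeros}
The function $\tau_A^{[\nu]}$ is not identically zero. Suppose that a nonzero
constant multiple $h$ of it is real-valued, and that $\lap\ln|h|$ extends smoothly
to $\R^2$. Then $h$ has no zeros.
\end{lemma}

\begin{proof}
Regard $\tau_A^{[\nu]}$ as an entire function of the independent variables $z=x+iy$
and $\bar z=x-iy$, so that $\xi=(\bar z\lambda+z\lambda^{-1})/2$. By \eqref{eq:cas},
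its restriction to $z=0$ is a nonzero multiple of the Wronskian of the functions
$a_i(e^{\bar z\lambda/2}\lambda^r)$, where $r=\nu-\frac{k-1}2$. These are linearly
independent, because $\lambda^r\C[\lambda]$ maps onto $J_Z\otimes\C$. Therefore
$\tau_A^{[\nu]}$ is not divisible by $z$, and in particular it is nonzero.

Suppose that $h$ has a zero, which we translate to the origin. Let
$p=\rho^dg(\theta)$ be the lowest homogeneous part of $h$, in polar coordinates.
Since $h\lap h-|\nabla h|^2=O(h^2)$, we have $p\lap p=|\nabla p|^2$. This says that
$(\ln|g|)''=0$ wherever $g\ne0$. Hence $g$ is a nonzero constant and $d$ is even.

Now $\ln|h|-d\ln\rho$ is bounded near the origin, and its Laplacian extends
smoothly. By the removable singularity theorem it is smooth. So $h$ is
$(z\bar z)^{d/2}$ times a smooth function, and its Taylor series is divisible by
$z$. This is a contradiction.
\end{proof}

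Fix a norm on $\bigwedge^kJ_Z^*$ and write $\|A\|=\|a_1\wedge\dots\wedge a_k\|$. Both
$\|A\|$ and $|\tau_A^{[\nu]}|$ depend on the basis of $A$, but their ratio does not.

\begin{lemma}\label{lem:log}
Fix $Z$, $k$, $\nu$ and a disk in $\R^2$. The $L^1$ norm of $\ln|\tau_A^{[\nu]}|$ on
this disk is bounded uniformly over all $A$ with $\|A\|=1$.
\end{lemma}

\begin{proof}
The function $\tau_A^{[\nu]}$ depends linearly on $a_1\wedge\dots\wedge a_k$, which
ranges over a compact set. So it suffices to work near one $A_0$ and one point of
the closed disk. By Lemma \ref{lem:zeros}, after a rotation we may assume that
$\tau_{A_0}^{[\nu]}$ is not identically zero on the horizontal line through this
point. By the Weierstrass preparation theorem, $\tau_A^{[\nu]}$ is locally a unit
times $\prod_{j=1}^d(x-\alpha_j)$, where the roots $\alpha_j=\alpha_j(y,A)$ are
bounded. The integral of $\big|\ln|x-\alpha|\big|$ over a bounded interval is
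uniformly bounded for bounded $\alpha\in\C$.
\end{proof}

\section{The regularity problem for DS solitons}\label{sec:reg}

This section is devoted to the following theorem.

\begin{theorem}\label{th:DS}
\leavevmode
\begin{enumerate}
\item Fix $0\le\varphi_1<\dots<\varphi_N<2\pi$ and $A\in Gr_{k,N}$. If $Q_A$ is
regular at one time, then $A$ is totally non-negative. Conversely, if $A$ is
totally non-negative then $Q_A$ is regular at all times.
\item Let $(Z,A)$ be any reduced pair. If $Q_A$ is regular at one time, then $Z$
consists of simple real points, and so $A$ is totally non-negative.
\end{enumerate}
\end{theorem}

\subsection{A uniform estimate}

Fix $Z$ and $k$, and let $\mathcal R$ be the set of $A$ such that $\tau_A$ has no
zeros in $\R^2$. By Lemmas \ref{lem:toda} and \ref{lem:zeros}, $Q_A$ is regular at
time $t$ if and only if $Ae^{t\sin2\varphi}\in\mathcal R$.

Let $G$ be the identity component of the group of units of $J_Z$. It consists of
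the $g$ which are positive at the real points of $Z$ and nonzero at the others.

\begin{proposition}\label{prop:inv}
If $A\in\mathcal R$ and $g\in G$, then $Ag\in\mathcal R$.
\end{proposition}

\begin{proof}
For $A\in\mathcal R$, Lemma \ref{lem:toda} shows that
$\ln|\tau_A|-\frac14(x^2+y^2)$ is superharmonic. Hence
\[
\ln|\tau_A(0,0)|\ \ge\ \frac1\pi\int_{x^2+y^2<1}\ln|\tau_A|\ -\ \frac18.
\]
By Lemma \ref{lem:log} there is $c>0$, depending only on $Z$ and $k$, such that
$|\tau_A(0,0)|\ge c\|A\|$. Since $\mathcal R$ is invariant under translations,
\begin{equation}\label{eq:uniform}
|\tau_A(x,y)|\ge c\,\|Ae^{\xi(x,y)}\|\qquad\text{for all $A\in\mathcal R$ and all $(x,y)$}.
\end{equation}

Let $w\in\bigwedge^kJ_Z^*$ be the wedge product of the basis of $Ae^{\xi(x,y)}$. There
is a fixed linear functional $L$ with $\tau_A(x,y)=L(w)$. Since $J_Z$ is
commutative, $\tau_{Ag}(x,y)=L(\hat gw)$, where $\hat g$ is the operator induced by
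$g$. So \eqref{eq:uniform} gives
\[
|\tau_{Ag}-\tau_A|\le c^{-1}\|L\|\,\|\hat g-1\|\,|\tau_A|\qquad\text{on }\R^2.
\]
Thus $Ag\in\mathcal R$ for all $g$ in a neighborhood of $1$ which is independent
of $A$. This neighborhood generates the connected group $G$.
\end{proof}

\subsection{The proof of Theorem \ref{th:DS}}

\begin{proof}
If $A$ is totally non-negative, then the terms of \eqref{eq:CB} have one sign at
every time, so $Q_A$ is regular.

From now on suppose that $Q_A$ is regular at one time. Since
$e^{t\sin2\varphi}\in G$, Proposition \ref{prop:inv} gives
\begin{equation}\label{eq:allg}
\tau_{Ag}(0,0)\ne0\qquad\text{for all }g\in G.
\end{equation}

In part (1) we have $G=\R_{>0}^N$, and $\tau_{Ag}(0,0)$ has constant sign on $G$.
Suppose that $\Delta_I(A)\ne0$. Take $g_j=T$ for $j\in I$ and $g_j=1$ otherwise. As
$T\to\infty$, the term $I$ dominates \eqref{eq:CB}. So all nonzero minors of $A$
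have the same sign.

We turn to part (2). Let $\varphi_1<\dots<\varphi_m$ be the distinct real points of
$Z$. Let $A^\perp\subset J_Z$ be the annihilator of $A$, and let $W\subset\R^m$ be its
image under evaluation at these points. Then $W$ has codimension at most $k$. If
the codimension equals $k$, then $A^\perp$ is the full preimage of $W$. In that case
$A$ lies in the span of the $\ev_{\varphi_j}$, and we are done because $(Z,A)$ is
reduced.

Suppose instead that the codimension is at most $k-1$. No evaluation vanishes
identically on $A^\perp$. By Lemma \ref{lem:signs}, there is $u\in A^\perp$ whose
values at $\varphi_1,\dots,\varphi_m$ are nonzero and change sign at most $k-1$
times. After a small perturbation inside $A^\perp$, we may assume that $u$ is
nonzero at every point of $Z$.

Choose $P=\pm\prod_{l=1}^{k-1}\sin\frac{\varphi-\theta_l}2\in\T_k$ with the same signs
as $u$ at the $\varphi_j$. To do so, place one $\theta_l$ at each sign change and the
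others in $(\varphi_m,\varphi_1+2\pi)$. (If $m=0$, take any real $\theta_l$.) All
zeros of $P$ are real, so $g=u/P$ lies in $G$. But $Ag$ annihilates $P$, which
contradicts \eqref{eq:allg}.
\end{proof}

\begin{example}
Let $\varphi_j=(2j-1)\pi/4$ for $1\le j\le4$, and let
\[
A=\begin{pmatrix}1&0&-1&\sqrt2\\0&1&-\sqrt2&1\end{pmatrix}.
\]
Here $\Delta_{13}=\Delta_{24}=-\sqrt2$, and the other minors equal $1$. At $t=0$,
formula \eqref{eq:CB} gives
\[
\tau_A=\sqrt2\,\big(\cosh(\sqrt2\,x)+\cosh(\sqrt2\,y)-2\big).
\]
Every exponential which is dominant at infinity has a positive coefficient, and
$\tau_A\ge0$. The singularity required by Theorem \ref{th:DS} is the single point
$(0,0)$.
\end{example}

\section{Soliton solutions to the NV equation}\label{sec:NV}

The construction in this section is the rational-curve version of that of Veselov
and Novikov \cite{VN}. Fix $0\le\varphi_1<\dots<\varphi_n<\pi$, and set
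\[
\varphi_{j+n}=\varphi_j+\pi,\qquad Z=\{\varphi_1,\dots,\varphi_{2n}\},\qquad
q(\varphi)=\prod_{j=1}^n\sin(\varphi-\varphi_j).
\]
The numbers $c_j=q'(\varphi_j)$ alternate in sign, and we use them in
\eqref{eq:B}. Let $A\in OG_n$.

\begin{lemma}\label{lem:res}
Let $P=p_-\lambda^{-n/2}+\dots+p_+\lambda^{n/2}\in\T_{n+1}\otimes\C$. Suppose that $A$
annihilates $e^\xi P$ at some point $(x,y)$. Then
$p_+^2e^{i\Phi}=p_-^2e^{-i\Phi}$, where $\Phi=\varphi_1+\dots+\varphi_n$.
\end{lemma}

\begin{proof}
The vector $u_j=e^{\xi(\varphi_j)}P(\varphi_j)$ lies in $A^\perp\otimes\C$. Since $A$
is maximal isotropic, there is $v\in A\otimes\C$ with $u_j=c_jv_{j+n}$ and
$u_{j+n}=c_jv_j$. Hence $\sum_{j\le n}u_ju_{j+n}/c_j=B(v)=0$.

As $\xi(\varphi+\pi)=-\xi(\varphi)$, this is the sum of the residues of the
$\pi$-periodic function $P(\varphi)P(\varphi+\pi)/q(\varphi)$ over one period. So the
limits of this function at $-i\infty$ and $+i\infty$ agree. They are
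$(-2)^np_+^2e^{i\Phi}$ and $(-2)^np_-^2e^{-i\Phi}$.
\end{proof}

Let $p_1,\dots,p_{n+1}$ be our basis of $\T_{n+1}$. Let $\Psi(x,y,\varphi)$ be the
determinant whose first $n$ rows are $(a_i(e^\xi p_j))_j$ and whose last row is
$(e^\xi p_j)_j$. Then $A$ annihilates $\Psi$, and for any functional $v\notin A$,
\begin{equation}\label{eq:vPsi}
v(\Psi)=\tau_{A+\R v}.
\end{equation}

Write $\Psi=e^\xi P$. The top coefficient $p_+$ of $P$ is a fixed nonzero multiple
of $\tau_A^{[-1/2]}$, the next coefficient is $-Dp_+$, and $p_-=\bar p_+$. By Lemma
\ref{lem:res}, the square of $p_+e^{i\Phi/2}$ is real. By analyticity, either the
real or the imaginary part of $p_+e^{i\Phi/2}$ vanishes identically. So
$p_+=\gamma\sigma_A$, where $\gamma$ is a constant of modulus one and $\sigma_A$ is a
real function.

\begin{definition}
We set
\[
V_A=-\lap\ln|\sigma_A|,\qquad H_A=-\lap+V_A+1,\qquad\psi=\Psi/\sigma_A.
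\]
We call $V_A$ \emph{regular} if it extends smoothly to $\R^2$. By Lemma
\ref{lem:zeros} this means that $\sigma_A$ has no zeros. We write $H_A\ge0$ if $V_A$
is regular and $\int(|\nabla h|^2+(V_A+1)h^2)\ge0$ for all real
$h\in C_c^\infty(\R^2)$.
\end{definition}

At a point where $\sigma_A\ne0$, formula \eqref{eq:cas} gives the following
uniqueness property:
\begin{equation}\label{eq:unique}
\text{if $A$ annihilates }e^\xi\sum_{r=-n/2}^{n/2-1}b_r\lambda^r,
\text{ then all $b_r$ vanish.}
\end{equation}

\begin{lemma}
Wherever $\sigma_A\ne0$, we have $H_A\psi=0$.
\end{lemma}

\begin{proof}
Write $\psi=e^\xi\chi$. Then
$(\lap-1)\psi=e^\xi(\lap\chi+\lambda\bar D\chi+\lambda^{-1}D\chi)$. The extreme
coefficients $\gamma$ and $\bar\gamma$ of $\chi$ are constant. So the expression in
parentheses has frequencies in $[-n/2,n/2]$, and its coefficient of
$\lambda^{n/2}$ is $-\gamma\bar DD\ln|\sigma_A|=\gamma V_A$. Now apply
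\eqref{eq:unique} to $H_A\psi$.
\end{proof}

Replacing $A$ by $A(t)=Ae^{t\cos3\varphi}$, which again lies in $OG_n$, gives a
\emph{line-soliton solution} of the NV equation at energy $-1$:
\[
V_t=\operatorname{Re}\big(D^3V+D(U(V+1))\big),\qquad\bar DU=-3DV.
\]
Other negative energies are obtained by scaling. In the literature these solutions
are usually written in terms of a Pfaffian, whose square is $\sigma_A$ up to a
constant and an exponential factor.

\begin{example}\label{ex:one}
Let $n=2$, and let $A$ have rows $(1,a,0,0)$ and $(0,0,a,1)$. Then
$V_A=-2\lap\ln|e^{\xi(\varphi_1)}+ae^{\xi(\varphi_2)}|$. For $a>0$ this is a single
line-soliton of depth $2\kappa^2$, where $\kappa=\sin\frac{\varphi_2-\varphi_1}2$, and
the spectrum of $H_A$ begins at $1-\kappa^2$. For $a<0$ it is singular.
\end{example}

\section{NV solitons below the ground state}\label{sec:ground}

We can now state our second main result.

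\begin{theorem}\label{th:NV}
For $A\in OG_n$, the following are equivalent.
\begin{enumerate}
\item $H_{A(t)}\ge0$ for one time $t$.
\item $H_{A(t)}\ge0$ for all times $t$.
\item $A$ contains a totally non-negative $(n-1)$-plane, that is, $A\in\PP_n$.
\end{enumerate}
In particular, a solution satisfying (1) is regular for all times.
\end{theorem}

The proof is given in Section \ref{sec:proofNV}. It uses the classical fact that if
$H_A\ge0$, then $H_Af=0$ has a positive solution on $\R^2$ \cite[Theorem 1]{FS}. It
also uses the inequalities of Harnack, Poincar\'e and Trudinger, and interior
elliptic estimates, for which we refer to \cite{GT}.

\subsection{Bounds on the wave function}

Call a smooth function on $\R^2$ \emph{tame} if it and all of its derivatives are
bounded.

\begin{proposition}\label{prop:tame}
If $H_A\ge0$, then $V_A$ and the coefficients of $e^{-\xi}\psi$ are tame.
\end{proposition}

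\begin{proof}
We first show that $|\sigma_A(0,0)|\ge c\|A\|$. All constants here depend only on the
angles. Normalize $\|A\|=1$, write $\sigma=\sigma_A$, and let $\mathbb D_r$ be the
disk of radius $r$ about the origin. By Lemma \ref{lem:log},
$\int_{\mathbb D_3}\big|\ln|\sigma|\big|\le C$.

Let $e^u$ be a positive solution of $H_Af=0$, scaled so that
$\int_{\mathbb D_2}u=0$. Then
\begin{equation}\label{eq:riccati}
\lap(u+\ln|\sigma|)=1-|\nabla u|^2.
\end{equation}
Fix $h\in C_c^\infty(\mathbb D_3)$ with $h=1$ on $\mathbb D_2$. Multiplying
\eqref{eq:riccati} by $h^2$ and integrating gives
\[
\int h^2|\nabla u|^2=\int h^2-\int\ln|\sigma|\,\lap(h^2)+2\int h\,\nabla h\cdot\nabla u.
\]
By the Cauchy--Schwarz inequality, $\int_{\mathbb D_2}|\nabla u|^2\le C$. The
inequalities of Poincar\'e and Trudinger then give $\int_{\mathbb D_2}|u|\le C$ and
$\int_{\mathbb D_1}e^{3u}\le C$.

The right side of \eqref{eq:riccati} is at most $1$. So the mean value inequality
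on unit disks gives $u+\ln|\sigma|\ge-C$ on $\mathbb D_1$. Therefore
$\int_{\mathbb D_1}|\sigma|^{-3}\le C$. Since $|\nabla\sigma|\le C$ on $\mathbb D_1$,
this forces $|\sigma(0,0)|\ge c$.

Applying this to the translates of $A$, we get
$|\sigma_A(x,y)|\ge c\|Ae^{\xi(x,y)}\|$. On the other hand, every coefficient of
$e^{-\xi}\Psi$, and each of its derivatives, is a fixed linear combination of
determinants $\det(F_{r_1},\dots,F_{r_n})$. Each such determinant is bounded by a
constant times $\|Ae^{\xi(x,y)}\|$. One of the coefficients is $\gamma\sigma_A$, so
the proposition follows from the quotient rule.
\end{proof}

\subsection{Minimal positive solutions}

In this subsection we assume that $H=H_A\ge0$. Let $\E$ be the space of finite sums
$e^\xi\sum_rb_r\lambda^r$, where $r\in\frac n2+\Z$ and $b_r\in C^\infty(\R^2,\C)$. Let
$\M\subset\E$ consist of the sums annihilated by $A$. Both are modules over the ring
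$\DD$ of differential operators in $x,y$ with smooth complex coefficients.

\begin{lemma}\label{lem:module}
The map $M\mapsto M\psi$ induces an isomorphism $\DD/\DD H\to\M$. An element of $\M$
with tame coefficients equals $M\psi$ for some $M$ with tame coefficients.
\end{lemma}

\begin{proof}
Since $D\bar D=V_A+1-H$, every operator is congruent modulo $\DD H$ to one of the
form
\[
\alpha_0+\sum_{l\ge1}(\alpha_lD^l+\beta_l\bar D^l).
\]
The frequencies of $e^{-\xi}D^l\psi$ lie in $[-\frac n2,\frac n2+l]$, and its top
coefficient is $\gamma$. The frequencies of $e^{-\xi}\bar D^l\psi$ lie in
$[-\frac n2-l,\frac n2]$, and its bottom coefficient is $\bar\gamma$. So a nonzero
operator of the above form cannot annihilate $\psi$.

Conversely, take an element of $\M$. Subtract multiples of the $D^l\psi$ and
$\bar D^l\psi$ to remove all frequencies outside $[-\frac n2,\frac n2]$. Then subtract
a multiple of $\psi$ to remove the frequency $\frac n2$. What remains is zero, by
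\eqref{eq:unique}. This procedure divides only by $\gamma$ and $\bar\gamma$, so it
preserves tameness by Proposition \ref{prop:tame}.
\end{proof}

\begin{proposition}\label{prop:minimal}
Suppose that $A$ contains none of the vectors $e_j$. Then $Hf=0$ has a positive
solution of one of the following forms:
\begin{enumerate}
\item[(a)] $f=v(\psi)=\sum_jv_j\psi(\varphi_j)$, where $v\in\R^{2n}$;
\item[(b)] $f=c\,\psi(\varphi_0)$, where $c\in\R$ and $\varphi_0\in[0,2\pi)\setminus Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The positive solutions with $f(0,0)=1$ form a nonempty convex set. By Harnack's
inequality it is compact for locally uniform convergence. Let $f$ be an extreme
point. If $h$ is a real solution with $|h|\le Cf$, then
$f\pm\epsilon(h-h(0,0)f)$ belongs to this set for small $\epsilon$. So $h$ is a
multiple of $f$.

By Lemma \ref{lem:module}, the formula $\ell(M\psi)=Mf$ defines a $\DD$-linear map
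$\ell:\M\to C^\infty(\R^2,\C)$. Let $\T$ be the ring of real trigonometric
polynomials with integer frequencies, and let $p\in q\T$. Since $p$ vanishes on $Z$,
we have $p\psi\in\M$. So $p\psi=M\psi$ for an operator $M$ with tame coefficients.
Taking real parts, we may assume that $M$ is real.

Now $H(Mf)=\ell(pH\psi)=0$. Since $V_A$ is tame, Harnack's inequality and the
interior estimates hold uniformly on all unit disks, and give $|Mf|\le Cf$.
Therefore $\ell(p\psi)=\mu(p)f$ for some $\mu(p)\in\R$. Multiplication by $p$
commutes with $\DD$, so
\begin{equation}\label{eq:mu}
\ell(pm)=\mu(p)\,\ell(m)\qquad\text{for all $p\in q\T$ and $m\in\M$}.
\end{equation}
Hence $\mu$ is linear and multiplicative. We extend it $\C$-linearly. There are two
cases.

\emph{Case 1: $\mu=0$.} Evaluation on $Z$ identifies $\E/q\E$ with
$C^\infty(\R^2,\C^{2n})$, and $\M/q\E$ with $C^\infty(\R^2,A^\perp\otimes\C)$. Here $\DD$
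acts on each component, and $\T$ acts through all real diagonal matrices. By
hypothesis, no coordinate vanishes identically on $A^\perp$. So the products $pm$
with $p\in\T$ and $m\in\M$ span $\E$.

By \eqref{eq:mu}, it follows that $\ell$ vanishes on $q\E$. Thus $\ell$ descends to a
$\DD$-linear map on $C^\infty(\R^2,A^\perp\otimes\C)$. Such a map takes constant
vectors to constants, so it is given by a constant covector $v$. Then
$f=\ell(\psi)=v(\psi)$, and we may replace $v$ by its real part.

\emph{Case 2: $\mu\neq0$.} For $p,p'\in\T$ we have
$\mu(qp)\mu(qp')=\mu(q)\mu(qpp')$. So $\mu(q)\ne0$, and $p\mapsto\mu(qp)/\mu(q)$ is
an algebra homomorphism $\T\to\R$ which extends $\mu$. Since
$\cos^2+\sin^2=1$, it is the evaluation at some $\varphi_0\in[0,2\pi)$. As
$q(\varphi_0)=\mu(q)\ne0$, we have $\varphi_0\notin Z$.

Suppose that $m\in\M$ vanishes at $\varphi_0$ for all $(x,y)$. Then
$m=(\lambda-e^{i\varphi_0})m'$ with $m'\in\E$. Since $qm'\in\M$, equation
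\eqref{eq:mu} gives
\[
\mu(q)^2\ell(m)=\ell(q^2m)=\mu\big(q\,(\lambda-e^{i\varphi_0})\big)\,\ell(qm')=0.
\]
So $\ell$ factors through $\ev_{\varphi_0}:\M\to C^\infty(\R^2,\C)$. This map is
surjective because $q\E\subset\M$. A $\DD$-linear endomorphism of
$C^\infty(\R^2,\C)$ is a constant, and hence $f=c\,\psi(\varphi_0)$.
\end{proof}

\subsection{The proof of Theorem \ref{th:NV}}\label{sec:proofNV}

\begin{proof}
The time evolution rescales the columns of $A$ by positive numbers, so it preserves
$\PP_n$. It therefore suffices to show that $H_A\ge0$ if and only if $A\in\PP_n$.

Let $A\in\PP_n$. By Lemma \ref{lem:dual}, there are totally non-negative planes
$K\subset A\subset A+\R v$ of dimensions $n-1$ and $n+1$. Suppose that $\sigma_A$
vanishes at some point. At that point $A$ annihilates $e^\xi P$ for some nonzero
$P\in\T_{n+1}\otimes\C$ with $p_+=0$. By Lemma \ref{lem:res} we also have $p_-=0$,
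so $P\in\T_{n-1}\otimes\C$. Then $\tau_K$ vanishes at that point, which is
impossible by \eqref{eq:CB}. So $V_A$ is regular.

By \eqref{eq:vPsi} and \eqref{eq:CB}, the solution
$f=v(\psi)=\tau_{A+\R v}/\sigma_A$ has no zeros. Hence for real
$h\in C_c^\infty(\R^2)$,
\[
\int\big(|\nabla h|^2+(V_A+1)h^2\big)=\int f^2\,|\nabla(h/f)|^2\ge0.
\]

Conversely, suppose that $H_A\ge0$. By Lemma \ref{lem:dual}, we need a totally
non-negative $(n+1)$-plane containing $A$. We use induction on $n$. For $n=1$ we
take $\R^2$.

First suppose that $e_j\in A$ for some $j$, and let $j^*=j\pm n$ be the opposite
index. By isotropy, $v_{j^*}=0$ for all $v\in A$. Put
$s=\sin\frac{\varphi-\varphi_j}2$, and on the hyperplane $v_{j^*}=0$ define
\[
\Pi(v)=\big(s(\varphi_i)v_i\big)_{i\ne j,j^*}.
\]
Since $2s(\varphi)s(\varphi+\pi)=\sin(\varphi-\varphi_j)$, the plane $A'=\Pi(A)$ is
maximal isotropic for the form attached to the remaining angles. By
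\eqref{eq:divide} we have $V_{A'}=V_A$. By induction, $A'$ lies in a totally
non-negative $n$-plane $W'$.

The $(n+1)$-plane $W=\Pi^{-1}(W')$ contains $A$. By \eqref{eq:divide} again,
$\tau_W$ is a nonzero multiple of $e^{\xi(\varphi_j)}\tau_{W'}$, so it has no zeros.
Thus $W$ is totally non-negative by Theorem \ref{th:DS}.

Now suppose that $A$ contains no $e_j$, and apply Proposition \ref{prop:minimal}. In
case (a), the function $\tau_{A+\R v}=\sigma_Af$ has no zeros. So $A+\R v$ is totally
non-negative by Theorem \ref{th:DS}.

In case (b), the same argument for the set $Z\cup\{\varphi_0\}$ shows that
$A\oplus\R\ev_{\varphi_0}\in Gr_{n+1,2n+1}$ is totally non-negative. Let $\varphi_j$ be
a neighbor of $\varphi_0$ in the increasing list of these angles. For every
$n$-element set $I\subset\{1,\dots,2n\}\setminus\{j\}$,
\[
\Delta_{I\cup\{j\}}(A+\R e_j)=\Delta_{I\cup\{0\}}(A\oplus\R\ev_{\varphi_0}),
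\]
where columns are ordered by their angles. The other maximal minors of $A+\R e_j$
vanish. So $A+\R e_j$ is the required plane.
\end{proof}

The next example shows that non-negativity of $H_A$ cannot be replaced by
regularity, even by regularity at all times.

\begin{example}
Take $\kappa,\kappa'\in(0,1)$ with $\kappa^2+\kappa'^2\ne1$. Let $Z$ consist of the
eight angles with $\cos\varphi=\pm\kappa$ or $\sin\varphi=\pm\kappa'$. Join the first
four in pairs by horizontal chords of the unit circle, and the other four by
vertical chords. Let $A$ be spanned by the vectors $e_i+e_j$, where $\{i,j\}$ is a
chord. Since $q$ is invariant under $\varphi\mapsto-\varphi$ and
$\varphi\mapsto\pi-\varphi$, we have $A\in OG_4$. Up to a constant,
\[
\psi=e^\xi\,(\cos\varphi-\kappa\tanh\kappa x)(\sin\varphi-\kappa'\tanh\kappa'y),
\]
and so
\[
V_A=-2\kappa^2\operatorname{sech}^2\kappa x-2\kappa'^2\operatorname{sech}^2\kappa'y.
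\]
The time evolution is a translation, so this solution is always regular. The
spectrum of $H_A$ begins at $1-\kappa^2-\kappa'^2$.

If this number is positive, then the chords are disjoint, and the three which avoid
the positive $x$-axis span a totally non-negative hyperplane of $A$. If it is
negative, then each horizontal chord crosses each vertical one, and
$A\notin\PP_4$.
\end{example}

\section{The topology of the space of NV solitons}\label{sec:ball}

\begin{theorem}\label{th:ball}
Let $n\ge2$. The intersection of $\PP_n$ with each component of $OG_n$ is
homeomorphic to a closed ball of dimension $\binom n2$.
\end{theorem}

We use the method of Galashin, Karp and Lam, and the following two results from
\cite[Sections 2 and 3]{GKL}.
\begin{enumerate}
\item[(i)] Let $\Sigma=S_k+S_k^T$. For $t>0$, the operator $e^{t\Sigma}$ maps totally
non-negative $k$-planes to totally positive ones. As $t\to\infty$, the images
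converge to the span of the top $k$ eigenvectors of $\Sigma$, which is totally
positive.
\item[(ii)] Suppose that a continuous flow on $\R^d$ strictly decreases the norm of
every nonzero point. Let $O\subset\R^d$ be a nonempty bounded open set, and suppose
that the flow maps $\overline O$ into $O$ for all positive times. Then $\overline O$
is homeomorphic to a closed $d$-ball.
\end{enumerate}

\begin{proof}
Use the coordinates of \eqref{eq:eta}, and take $k=n-1$. Since $\alt$ anticommutes
with $S$, we have $\eta\Sigma=-\Sigma\eta$. So $e^{t\Sigma}$ preserves $B$.

The eigenvalues of $\Sigma$ are $2\cos(\pi m/n)$, where $m\in\frac n2+\Z$ is taken
modulo $2n$. Hence $\R^{2n}=E_+\oplus E_0\oplus E_-$ according to their signs, with
dimensions $n-1$, $2$ and $n-1$. The spaces $E_\pm$ are isotropic, and $E_0$ is the
sum of two isotropic lines $l$ and $l'$. Fix a component of $OG_n$, and name the
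lines so that it contains $A_0=E_+\oplus l$.

The elements of $OG_n$ transverse to $E_-\oplus l'$ form an open chart which is
invariant under the flow. We identify it with the space of skew-symmetric
$n\times n$ matrices, using an eigenbasis of $A_0$ with eigenvalues
$\mu_1,\dots,\mu_n$. The flow multiplies entry $(i,j)$ by $e^{-t(\mu_i+\mu_j)}$. One
$\mu_i$ is zero and the others are positive, so the flow strictly decreases the
Euclidean norm.

Let $X$ be the part of $\PP_n$ in this component; it is compact. If $A\in X$, then
by (i) every limit point of $e^{t\Sigma}A$ contains $E_+$, and hence equals $A_0$. So
$X$ lies in the chart. Let $O\subset X$ consist of the planes which contain a totally
positive hyperplane. This set is open and contains $A_0$. By (i),
$e^{t\Sigma}X\subset O$ for $t>0$, and letting $t\to0$ gives $X=\overline O$. The
theorem now follows from (ii).
\end{proof}

\end{document}
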